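\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\M}{\boldsymbol M}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hx}{\hat\xi_n}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Limit laws for Fr\'echet means in polyhedra, analytic manifolds and other subanalytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a limit theorem for sample Fr\'echet means which needs no curvature bound, no condition on the cut locus and no assumed expansion of the Fr\'echet function. The sample space may be any finite Euclidean simplicial complex, any compact real analytic Riemannian manifold, or an orbit space of such a manifold. For every subanalytic distribution with full support and a unique mean, either the sample mean is eventually equal to the population mean, or it has a non-degenerate limit law in the tangent cone at a regularly varying polynomial rate. Gaussian, sticky and smeary behaviour are thus cases of one theorem, which we prove for compact doubling subanalytic metric spaces under an identifiability condition. A consequence is a confidence ball that is asymptotically valid in all of these regimes. For continuous densities on an arbitrary polyhedron we also obtain a root-$n$ central limit theorem with a non-standard term. Its limit is Gaussian unless the mean lies in an exceptional null set, and this exception can occur.
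\end{abstract}

\section{Introduction}

A Fr\'echet mean of a probability distribution on a metric space is a minimiser of expected squared distance. It is the usual notion of location for directions, shapes, trees and networks. When the space is compact and the population mean is unique, the sample mean is consistent. This paper is about the next question: whether the error, suitably rescaled, has a limit distribution.

There are three obstacles. The first is the cut locus, where squared distance is not differentiable. The central limit theorems (CLTs) of Bhattacharya and Patrangenaru \cite{BP} and Bhattacharya and Lin \cite{BL} for Riemannian manifolds allow little or no mass near the cut locus of the mean. Hotz and Huckemann \cite{HH} showed that on the circle such mass changes the limit. Hotz, Le and Wood \cite{HLW}, whose paper is our starting point, identified the resulting non-standard term in the Hessian on a general compact manifold. They imposed two geometric conditions, which Qiu, Yao and Yu \cite{QYY} have since shown to be automatic.

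The second obstacle is that the Hessian of the Fr\'echet function may be singular. Hotz, Le and Wood \cite[Section 2.2]{HLW} expected a limit theorem with a non-standard rate in that case. Such smeary limits were obtained by Hotz and Huckemann \cite{HH} on the circle and by Eltzner and Huckemann \cite{EH} when the Fr\'echet function has a power expansion of a prescribed form. The most general result that we know, due to Nakabayashi \cite{Nak}, assumes that the space is locally Euclidean and that the gradient of the Fr\'echet function, or its inverse, has a scaling limit. Some assumption is needed: \cite{Nak} contains a distribution on the circle with a logarithmic rate, and another for which no scaling gives a non-degenerate limit.

The third obstacle is that the mean may be a singular point of the space, to which sample means can stick. CLTs were proved for open books by Hotz et al.\ \cite{Book}, for planar cones by Huckemann et al.\ \cite{Kale} and for orthant spaces by Barden and Le \cite{BaLe}. Mattingly, Miller and Tran \cite{MMT} treat smoothly stratified spaces with curvature bounded above. Among other things they assume that the Fr\'echet function is locally convex, that the logarithm at the mean is almost surely unique, and that second derivatives of squared distance are integrably dominated.

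Our aims are (i) to show that none of these obstacles, alone or in combination, prevents the existence of a limit law when the space and the distribution are piecewise analytic; and (ii) to carry the root-$n$ theory of \cite{HLW} for continuous densities over to arbitrary polyhedra. In (i) the scaling limit of the Fr\'echet function is a conclusion rather than a hypothesis. To our knowledge the result is new even for analytic densities on spheres, and for the uniform distribution on a general polyhedron.

The method rests on the fact that integrals of subanalytic functions cannot oscillate \cite{CLR,CM}. We combine it with epi-convergence, whose use for $M$-estimators is well established; see Geyer \cite{Gey}. Tame geometry has been applied to likelihood asymptotics by Drton \cite{Drt} and Watanabe \cite{Wat}, and to upper bounds for sample average approximation by Nguyen, Westerhout and Guo \cite{NWG}.

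Section 2 contains the statements and three examples. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4, with two arguments deferred to appendices.

\section{Main Results}

\subsection{Limit theorems}

Throughout, \emph{subanalytic} means globally subanalytic. Subanalytic sets are those obtained, by finite unions, complements and projections, from inequalities between polynomials and analytic functions restricted to compact boxes. A map is subanalytic if its graph is.

A \emph{subanalytic space} is a compact subanalytic set $\M\subset\R^N$ with a continuous subanalytic metric $\rho$ which is doubling, that is, every ball is covered by a bounded number of balls of half the radius. A probability measure on $\M$ is \emph{subanalytic} if it is the law of $g(\omega)$, where $\omega$ is uniform on a bounded open subanalytic set $\Omega\subset\R^k$ and $g:\Omega\to\M$ is subanalytic. This class is closed under finite mixtures and contains the point masses. Taking for $\Omega$ the region under a graph, one sees that it contains every bounded subanalytic density on a simplex or on a compact analytic manifold. In particular it contains the von Mises--Fisher, Bingham, Riemannian Gaussian and heat kernel distributions.

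Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$ and let $\hat\mu_n$ be the empirical measure. We write $\mu f$ for $\int f\dd\mu$. Suppose that $F_\mu(x)=\int\rho(x,y)^2\dd\mu(y)$ has a unique minimiser $x_0$, and let $\hx$ be any measurable minimiser of $F_{\hat\mu_n}$. Then $\hx\to x_0$ almost surely, by Ziezold \cite{Zie}. Put
\[
f_x(y)=\rho(x,y)^2-\rho(x_0,y)^2,\qquad \bar F(x)=\mu f_x=F_\mu(x)-F_\mu(x_0).
\]
With $K=2\operatorname{diam}\M$ we have
\begin{equation}
|f_x(y)-f_{x'}(y)|\le K\rho(x,x').\label{lip}
\end{equation}
Closed balls are denoted by $B(x,t)$, and $S_t=\{x:\rho(x,x_0)=t\}$.

We describe the tangent cone by means of arcs; compare Bernig and Lytchak \cite{BeLy}. An \emph{arc} is a subanalytic map $\gamma:(0,\delta)\to\M$ with $\rho(\gamma(t),x_0)=O(t)$. A bounded subanalytic function of $t$ has a limit at $0$, so we may define
\[
D(\gamma,\gamma')=\lim_{t\downarrow0}\frac{\rho(\gamma(t),\gamma'(t))}t,\qquad
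\ell_\gamma(y)=\lim_{t\downarrow0}\frac{f_{\gamma(t)}(y)}t .
\]
The \emph{tangent cone} $\T$ is obtained by identifying arcs at $D$-distance zero and completing. Its apex $0$ is the constant arc, $|v|=D(0,v)$, and dilation by $s>0$ is induced by $(s\gamma)(t)=\gamma(st)$. By \eqref{lip}, $\ell$ extends to $\T$ with
\[
|\ell_v-\ell_w|\le KD(v,w),\qquad \ell_{sv}=s\ell_v,\qquad L(v):=\mu\ell_v\ge0 .
\]
A \emph{rescaled logarithm} is a family of Borel maps $\lambda_t:\M\to\T$ such that, for every arc $\gamma$ and every $R$,
\begin{equation}
\sup_{x\in B(x_0,Rt)}\big|D(\lambda_t(x),\gamma)-\rho(x,\gamma(t))/t\big|\to0\qquad(t\downarrow0).\label{log}
\end{equation}
One always exists, by Lemma 1 below. Finally, let $G$ be the continuous centred Gaussian process on $\T$ with
\[
\E\,G(v)G(w)=\Cov\{\ell_v(\xi_1),\ell_w(\xi_1)\}.
\]
On a manifold, $\lambda_t=t^{-1}\exp_{x_0}^{-1}$ and $G(v)=-2\langle Z,v\rangle$, where $Z$ is Gaussian with the covariance of $\exp_{x_0}^{-1}(\xi_1)$.

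\begin{theorem}
Assume that (i) $\M$ is a subanalytic space and $\mu$ is subanalytic; (ii) $x_0$ is the unique Fr\'echet mean of $\mu$; (iii) the map $v\mapsto\ell_v$ from $\T$ to $L^2(\mu)$ is injective.
\begin{enumerate}
\item[(a)] If $\bar F\ge c\,\rho(\cdot,x_0)$ for some $c>0$, then almost surely $\hx=x_0$ for all large $n$.
\item[(b)] Otherwise there are a number $a\in(1,\infty)$, a sequence $r_n$ which is regularly varying with index $-\alpha=-1/(2a-2)$, and a lower semicontinuous function $\Phi:\T\to[0,\infty]$, homogeneous of degree $a$, such that for every rescaled logarithm
\[
\lambda_{r_n}(\hx)\overset d\to W=\argmin_{v\in\T}\{\Phi(v)+G(v)\}.
\]
The minimiser is almost surely unique, its law is not a point mass, and $\PP(W\ne0)\ge1/2$. Moreover $r_n^{-p}\,\E\rho(\hx,x_0)^p\to\E|W|^p<\infty$ for every $p>0$.
\end{enumerate}
The sequence $r_n$ and the function $\Phi$ are given by \eqref{rn} and \eqref{Phi} below.
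\end{theorem}

The next result checks the hypotheses for the usual sample spaces. By a \emph{polyhedron} we mean a finite connected simplicial complex of Euclidean simplices glued by isometries, with its intrinsic metric. The simplices may have different dimensions, and there is no condition on the links. Metric graphs, polyhedral surfaces, polygonal domains with obstacles and finite cube complexes, such as truncated tree spaces, are polyhedra. The orbit spaces below include Kendall's shape spaces.

\begin{proposition}
Let $\M$ be a polyhedron, a compact connected real analytic Riemannian manifold without boundary, or the quotient of such a manifold by an analytic isometric action of a compact Lie group. Then $\M$ is a subanalytic space, $\T$ is its usual tangent cone at $x_0$, and one may take $\lambda_t=t^{-1}\exp_{x_0}^{-1}$ near $x_0$. Condition (iii) holds if the support of $\mu$ contains a neighbourhood of $x_0$; on a manifold it also holds if $\mu$ is absolutely continuous. Finally, for unit vectors $v\in\T$ and small $t$,
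\begin{equation}
f_{\exp_{x_0}(tv)}\le t\ell_v+Ct^2 .\label{upper}
\end{equation}
\end{proposition}

\begin{corollary}
Let $\M$ be as in Proposition 1, and let $\mu$ be subanalytic with a unique mean $x_0$ in the interior of its support. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] Almost surely $\hx=x_0$ for all large $n$.
\item[(b)] $\sqrt n\exp_{x_0}^{-1}(\hx)$ converges in distribution to a non-constant limit.
\item[(c)] $r_n^{-1}\exp_{x_0}^{-1}(\hx)$ converges in distribution to a non-constant limit, where $\sqrt n\,r_n\to\infty$ and $r_n$ is regularly varying with index in $[-1/2,0)$.
\end{enumerate}
Case (c) occurs precisely when $\inf_{x\ne x_0}\bar F(x)/\rho(x,x_0)^2=0$.
\end{corollary}

The rate is regular enough to be extrapolated from subsamples, an idea due to Bertail, Politis and Romano \cite{BPR}. Fix $\beta\in(0,1/2)$ and put $b=\lceil\log n\rceil$. For $j=1,2$, take $b^j$ disjoint blocks of $n_j=\lfloor n/b^j\rfloor$ observations and compute their Fr\'echet means by a common measurable rule. Let $s_j$ be the average distance from these means to $\hx$. Let $\hat q$ be the empirical $(1-\beta)$-quantile of the distances for $j=1$. Set $R_n=\hat q\,s_1/s_2$, with $R_n=0$ if $s_2=0$.

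\begin{corollary}
Under the assumptions of Theorem 1, for every $\epsilon>0$,
\[
\liminf_{n\to\infty}\PP\{x_0\in B(\hx,(1+\epsilon)R_n)\}\ge1-\beta .
\]
In case (b) of Theorem 1, $R_n=O_p(r_n)$. If moreover $|W|$ has no atom in $(0,\infty)$, as is always true on a manifold, then $\PP\{x_0\in B(\hx,R_n)\}\to1-\beta$.
\end{corollary}

We turn to continuous densities. Let $\M$ be a polyhedron and let $x_0$ lie in the relative interior of a simplex $\sigma$ of dimension $m\ge1$. A neighbourhood of $x_0$ is isometric to a neighbourhood of the apex in $\T=\R^m\times\mathcal K$, where $\mathcal K$ is the Euclidean cone over the link of $\sigma$. We write its points as $(u,w)$.

\begin{theorem}
Assume that (i) $\M$ is a polyhedron and $\mu$ is a finite sum $\sum_j\psi_j\nu_j$, where each $\nu_j$ is subanalytic and each $\psi_j$ is continuous and positive on $\M$; (ii) $x_0$ is the unique Fr\'echet mean of $\mu$.
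\begin{enumerate}
\item[(a)] There is a bounded $\eta:\M\to\R^m$ with $\mu\eta=0$ such that, for $\mu$-almost every $y$, $\ell_{(u,0)}(y)=-2\langle u,\eta(y)\rangle$ for all $u$. Moreover
\[
\bar F(u,0)=Q(u)+o(|u|^2),
\]
where $Q$ is continuous, positively homogeneous of degree two and given by \eqref{Q} below.
\item[(b)] Suppose also that (iii) $L(0,w)>0$ for all $w\ne0$; and (iv) $Q(u)>0$ for all $u\ne0$ and $V_0=\Cov\{\eta(\xi_1)\}$ is invertible. Then almost surely $\hx\in\sigma$ for all large $n$, and
\[
\sqrt n\,(\hx-x_0)\overset d\to\argmin_{u\in\R^m}\{Q(u)-2\langle Z,u\rangle\},\qquad Z\sim\mathfrak N_m(0,V_0).
\]
\item[(c)] There is a Lebesgue null set $\mathcal E\subset\sigma$, depending only on $\M$ and the $\nu_j$, such that if $x_0\notin\mathcal E$ then $Q(u)=\langle u,\Psi u\rangle$ for a symmetric matrix $\Psi$. The limit in (b) is then $\mathfrak N_m(0,\Psi^{-1}V_0\Psi^{-1})$.
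\end{enumerate}
\end{theorem}

\subsection{Discussion of assumptions}

Assumption (i) of Theorem 1 can be checked without knowing the mean or the cut locus. It cannot be dropped, in view of the examples in \cite{Nak}. It does exclude manifolds which are merely smooth, so the theorem does not contain those of \cite{HLW,QYY}. Assumption (iii) corresponds to invertibility of the covariance matrix. Nothing is assumed about the Fr\'echet function beyond the uniqueness of its minimiser.

The theorem describes the error on its largest scale. When different directions have different rates, the faster components vanish in the limit. At a singular point $W$ may also have an atom at the apex. Both effects appear in Section 2.4, and we do not study the finer scales.

The proof of Theorem 1 uses only that $f_x(y)$ is continuous and subanalytic, vanishes for $x=x_0$ and satisfies \eqref{lip}; the variable $y$ may range over another compact subanalytic set. The theorem therefore also holds for medians, Huber means and $k$-means. For $k$-means in Euclidean space, $\ell_v(y)=-2\langle v_j,y-c_j\rangle$ inside the Voronoi cell of the $j$th optimal centre $c_j$, so (iii) holds whenever $\mu$ is absolutely continuous. Thus, for bounded, compactly supported subanalytic densities with a unique optimal set of centres, a limit law exists without the Hessian condition of Pollard \cite{Pol}. A singular example was analysed by Radchenko \cite{Rad}.

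In Theorem 2 the main case is that the $\nu_j$ are uniform distributions on simplices, so that $\mu$ has a positive continuous density on each of them. Condition (iii) is vacuous if $\sigma$ is a maximal simplex. Otherwise it is the analogue of the sticky case of \cite{Book}. The borderline cases, in which $L(0,w)$ or $Q(u)$ vanishes in some direction, are covered by Theorem 1 for subanalytic densities. We make no claim about them for continuous densities.

\subsection{The expressions of $r_n$, $\Phi$ and $Q$}

In case (b) of Theorem 1 the sphere $S_t$ is non-empty for small $t$, and we put
\[
\varphi(t)=\min_{x\in S_t}\bar F(x).
\]
We show in Lemma 2 that $t\varphi'(t)/\varphi(t)$ has a limit $a\in(1,\infty)$. Hence, for large $n$, there is a unique small solution $r_n$ of
\begin{equation}
\varphi(r_n)=r_n/\sqrt n ,\label{rn}
\end{equation}
and it is regularly varying with index $-1/(2a-2)$. For an arc $\gamma$ and $\epsilon>0$, define
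\begin{equation}
\begin{split}
m(\gamma,\epsilon)&=\lim_{t\downarrow0}\ \min_{x\in B(\gamma(t),\epsilon t)}\frac{\bar F(x)}{\varphi(t)}\in[0,\infty],\\
\Phi(v)&=\sup\{m(\gamma,\epsilon):D(v,\gamma)<\epsilon\}.
\end{split}\label{Phi}
\end{equation}
The minimum over a ball is needed because $\bar F$ can be much smaller along a curved valley than along the ray tangent to it.

Suppose that $\M$ is a manifold and that $F_\mu$ has Hessian $2\Psi$ at $x_0$, where $\Psi$ has least eigenvalue $c>0$. Then $r_n\sim1/(c\sqrt n)$, $\Phi(v)=\langle v,\Psi v\rangle/c$ and $W=c\Psi^{-1}Z$. This is the Gaussian limit of \cite{HLW}.

In the setting of Theorem 2, put
\[
q_{t,u}=t^{-2}\{f_{(tu,0)}-t\ell_{(u,0)}\},\qquad q_u(y)=\lim_{t\downarrow0}q_{t,u}(y).
\]
We shall see that $q_u$ is integrable and that $(q_u-q_{t,u})\nu_j$ converges weakly to a finite non-negative measure $J_{j,u}$, which does not depend on the densities $\psi_j$. Then
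\begin{equation}
Q(u)=\int_{\M}q_u\dd\mu-\sum_j\int_{\M}\psi_j\dd J_{j,u}.\label{Q}
\end{equation}
The first term is half the expected second derivative. The second is the counterpart of the non-standard term of \cite{HLW}. For example, if $\nu_j$ is uniform on a circle, then $J_{j,u}$ is a mass $u^2$ at the antipode.

\subsection{Three examples}

$(a)$ \emph{A cut locus of positive probability.} Take a circle of length $2$ through $x_0$. Attach a segment of length $3/4$ at $x_0$ and a segment of length $1/4$ at its antipode, and let $\mu$ be uniform. The integral of $\rho(x_0,\cdot)$ with respect to length is $9/32$ over each segment. It follows that the two segments together contribute $\rho(x,x_0)^2/3$ to $\bar F(x)$. The circle contributes zero if $x$ lies on it and a positive amount otherwise. So $x_0$ is the unique mean and $r_n=3/\sqrt n$.

Every point of the shorter segment has two shortest paths to $x_0$. The cut locus of the mean thus has probability $1/12$, whereas on a manifold it is null by Le and Barden \cite{LB}. The cone $\T$ has three rays. On the two rays $e_\pm$ along the circle $\Phi(v)=|v|^2$, and on the third $\Phi=\infty$ away from the apex. Also $G(e_\pm)=-2(U\pm V)$, where $U$ and $V$ are independent centred Gaussian variables of variances $11/72$ and $2/9$, coming from the segments and the circle respectively. Hence
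\[
\sqrt n\,\rho(\hx,x_0)\overset d\to3\max(U+|V|,0).
\]

\vskip6pt
$(b)$ \emph{A non-Gaussian root-$n$ limit at a flat point.} Let $\M$ be the union of the rectangles $A=[-2,1]\times[-1,1]$ and $[1,2]\times[0,1]$. Let $\mu$ spread mass $4/5$ uniformly on $A$ and put mass $1/5$ at $y=(2,0)$. The Euclidean mean is the origin. Since $\rho$ dominates Euclidean distance, with equality between the origin and the support, the origin is also the unique Fr\'echet mean. For small $u$ with $u_2<0$, the shortest path to $y$ bends at $(1,0)$, and $\rho(u,y)^2=|u-y|^2+u_2^2+O(|u|^3)$. Therefore
\[
Q(u)=|u|^2+\tfrac15\min(u_2,0)^2 .
\]
The limit in Theorem 2 is $(Z_1,Z_2)$ if $Z_2\ge0$ and $(Z_1,5Z_2/6)$ otherwise. The exceptional set $\mathcal E$ is therefore needed.

\vskip6pt
$(c)$ \emph{A logarithmic factor in the rate.} On $(0,\pi]^2$ let $\kappa(s,z)=s/(s+z)$ for $s\le1$, and let $\kappa$ be a negative constant for $s>1$, chosen so that $\kappa$ has integral zero. On the flat torus $(-\pi,\pi]^2$ take the positive semialgebraic density
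\[
\psi(y)=(4\pi^2)^{-1}\big\{1-\tfrac12\kappa(\pi-|y_1|,\pi-|y_2|)\big\}.
\]
On the unit circle, a density $p$ has $F''(x)=2-4\pi p(x+\pi)$. Hence $\bar F(x)=F_1(x_1)+F_2(x_2)$, with $F_i$ even and $F_i''(s)=2h_i(|s|)$, where
\[
h_1(s)=\frac1{2\pi}\int_0^\pi\kappa(s,z)\dd z,\qquad h_2(z)=\frac1{2\pi}\int_0^\pi\kappa(s,z)\dd s .
\]
Each $h_i$ is first positive and then negative, with integral zero, so the origin is the unique mean. Near zero, $F_2(s)\sim h_2(0)s^2$ and $F_1(s)\sim|s|^3\log(1/|s|)/(6\pi)$. Thus $\Phi(v)=|v_1|^3$ if $v_2=0$, $\Phi(v)=\infty$ otherwise, and
\[
r_n\sim\sqrt{24\pi}\;n^{-1/4}(\log n)^{-1/2},\qquad W=\big(\operatorname{sign}(Z_1)\sqrt{2|Z_1|/3},\,0\big).
\]
So regular variation cannot be replaced by an exact power in Theorem 1.

\section{Proof of Theorem 1}

We call a set or function \emph{definable} if it is definable in $\R_{\rm an,exp}$, the structure generated by the subanalytic sets and the exponential function. This structure and the subanalytic one are both o-minimal \cite{DMM1}. Each therefore has the following properties; see van den Dries \cite{vdD}.
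\begin{enumerate}
\item[(O1)] It is closed under first-order definitions, in particular under derivatives and under limits and infima taken in families.
\item[(O2)] A subset of $(0,\infty)$ in the structure either contains or misses some interval $(0,\delta)$. A function of one variable in the structure is $C^2$ and monotone on some $(0,\delta)$, and so has a limit in $[-\infty,\infty]$. A function of several variables is $C^2$ outside a closed null set.
\item[(O3)] A family of non-empty sets in the structure has a selection in the structure.
\end{enumerate}
We also use the following theorem of Cluckers and Miller \cite{CM}, which builds on Comte, Lion and Rolin \cite{CLR}.
\begin{enumerate}
\item[(O4)] If $h(x,\omega)$ is subanalytic and integrable in $\omega$ for every $x$, then $\int h(x,\omega)\dd\omega$ is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. In particular it is definable.
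\end{enumerate}
Thus $\bar F$ and $\varphi$ are definable, and the limit in \eqref{Phi} exists. The first lemma shows that finitely many arcs approximate all small scales at once.

\begin{lemma}
There are constants $C,d$ with the following property. Let $0<\epsilon\le R$ and let $A_t\subset B(x_0,Rt)$ be a subanalytic family of sets, non-empty for small $t$. Then there are at most $C(R/\epsilon)^d$ arcs $\gamma_i$ such that, for all small $t$, $\gamma_i(t)\in A_t$ and $A_t\subset\bigcup_iB(\gamma_i(t),\epsilon t)$.

Closed balls in $\T$ are compact, with covering numbers $O(\epsilon^{-d})$, and a rescaled logarithm exists.
\end{lemma}

\begin{proof}
Suppose that $\gamma_1,\dots,\gamma_j$ have been chosen. The set of $t$ for which the balls $B(\gamma_i(t),\epsilon t)$ fail to cover $A_t$ is subanalytic. If it misses some $(0,\delta)$, we stop. Otherwise it contains some $(0,\delta)$, and (O3) gives an arc $\gamma_{j+1}$ of uncovered points. For small $t$ the points $\gamma_i(t)$ are $\epsilon t$-separated, so the doubling property bounds their number as stated.

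Take $A_t=B(x_0,Rt)$. If $|\gamma|<R$, then for some $i$ we have $\rho(\gamma(t),\gamma_i(t))\le\epsilon t$ along a sequence $t\downarrow0$, whence $D(\gamma,\gamma_i)\le\epsilon$. This gives the covering bound in $\T$, and compactness follows from completeness.

Let $\Gamma_j$ be the set of arcs obtained for $R=j$ and $\epsilon=1/j$. Then $\bigcup_j\Gamma_j$ is dense in $\T$. Choose $\delta_j\downarrow0$ so that for $t\le\delta_j$ the covering by $\Gamma_j$ is valid and
\[
|\rho(\gamma(t),\gamma'(t))/t-D(\gamma,\gamma')|\le1/j\qquad(\gamma,\gamma'\in\Gamma_1\cup\dots\cup\Gamma_j).
\]
For $\delta_{j+1}<t\le\delta_j$, let $\lambda_t(x)$ be the first $\gamma\in\Gamma_j$ which minimises $\rho(x,\gamma(t))$. Then \eqref{log} holds for $\gamma\in\bigcup_j\Gamma_j$, and by density for every arc.
\end{proof}

\noindent\textit{Proof of Theorem $1(a)$.} If $x_0$ is isolated, the claim follows from consistency. Otherwise apply Lemma 1 to $A_t=S_t$ with $\epsilon=c/(4K)$. The functions $g_i=\inf_{0<t<\delta}f_{\gamma_i(t)}/t$ are upper semicontinuous and bounded by $K$. As $\delta\downarrow0$ they increase to $\ell_{\gamma_i}$, and $L(\gamma_i)\ge c$. Fix a small $\delta$ with $\mu g_i>c/2$ for all $i$. Almost surely, for large $n$, $\hat\mu_ng_i>c/2$ for all $i$. By \eqref{lip} we then have $\hat\mu_nf_x\ge ct/4>0$ for all $x\in S_t$ and $0<t<\delta$. Since $\hat\mu_nf_{\hx}\le0$ and $\hx\to x_0$, eventually $\hx=x_0$. \hfill$\square$

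\vskip6pt
For the rest of this section we are in case (b). By compactness and uniqueness of the mean, this means that
\begin{equation}
\liminf_{x\to x_0}\bar F(x)/\rho(x,x_0)=0 .\label{nonsticky}
\end{equation}
The next lemma, proved in Appendix A, rules out both almost linear growth and infinite flatness.

\begin{lemma}
As $t\downarrow0$, $t\varphi'(t)/\varphi(t)$ converges to some $a\in(1,\infty)$.
\end{lemma}

Integrating gives $\varphi(st)/\varphi(t)\to s^a$, locally uniformly in $s>0$. Fix $a'\in(1,a)$. Then $\varphi(t)t^{-a'}$ increases on some $(0,\delta]$, while $\bar F$ is bounded away from zero outside $B(x_0,\delta)$. So there is $c>0$ such that
\begin{equation}
\bar F(x)\ge c\,\varphi(r)\{\rho(x,x_0)/r\}^{a'}\qquad\text{whenever }0<r\le\min\{\delta,\rho(x,x_0)\}.\label{potter}
\end{equation}
For $t_n\downarrow0$, write $(x_n,t_n)\to v$ if $\rho(x_n,x_0)=O(t_n)$ and $\lambda_{t_n}(x_n)\to v$.

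\begin{lemma}
Let $t_n\downarrow0$ and $v\in\T$.
\begin{enumerate}
\item[(a)] If $(x_n,t_n)\to v$, then $\liminf\bar F(x_n)/\varphi(t_n)\ge\Phi(v)$.
\item[(b)] There are $x_n$ with $(x_n,t_n)\to v$ and $\bar F(x_n)/\varphi(t_n)\to\Phi(v)$.
\item[(c)] $\Phi$ is lower semicontinuous, $\Phi(0)=0$, $\Phi(sv)=s^a\Phi(v)$ and $\Phi(v)\ge|v|^a$. There is a unit vector $v_*$ with $\Phi(v_*)=1$. If $\Phi(v)<\infty$ then $L(v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $D(v,\gamma)<\epsilon$, then \eqref{log} gives $x_n\in B(\gamma(t_n),\epsilon t_n)$ for large $n$. The lower limit is therefore at least $m(\gamma,\epsilon)$.

(b) Choose arcs with $D(v,\gamma_j)<1/j$, and let $x_{n,j}$ minimise $\bar F$ on the ball $B(\gamma_j(t_n),t_n/j)$. Because \eqref{Phi} is a limit, and not merely a lower limit,
\[
\bar F(x_{n,j})/\varphi(t_n)\to m(\gamma_j,1/j)\le\Phi(v)\qquad(n\to\infty).
\]
Also $\limsup_nD(\lambda_{t_n}(x_{n,j}),v)\le2/j$. Let $j=j(n)$ tend to infinity slowly, and use (a).

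(c) The function $\Phi$ is a supremum of multiples of indicators of open balls, so it is lower semicontinuous. If $|\gamma|<\epsilon$ then $m(\gamma,\epsilon)=0$, so $\Phi(0)=0$. Homogeneity follows from $m(s\gamma,s\epsilon)=s^am(\gamma,\epsilon)$. Along the sequence in (b) we have $\rho(x_n,x_0)/t_n\to|v|$ and $\bar F(x_n)\ge\varphi(\rho(x_n,x_0))$, which gives $\Phi(v)\ge|v|^a$. Along the same sequence, \eqref{lip} and \eqref{log} give $\bar F(x_n)/t_n\to L(v)$. As $\varphi(t)/t\to0$, this limit is zero if $\Phi(v)<\infty$. Finally, let $x_n$ minimise $\bar F$ on $S_{t_n}$. A subsequence of $(x_n,t_n)$ converges to a unit vector $v_*$, and $\Phi(v_*)\le1$ by (a).
\end{proof}

Let $\GG_n=\sqrt n(\hat\mu_n-\mu)$ and $G_n(v)=\GG_n\ell_v$. By Hoeffding's inequality, $x\mapsto\GG_nf_x$ and $G_n$ have sub-Gaussian increments with respect to $K\rho$ and $KD$. We apply Dudley's entropy bound \cite[Section 2.2]{VW}. Since $\M$ is doubling, for every $p\ge1$,
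\begin{equation}
\E\sup_{x\in B(x',s)}|\GG_n(f_x-f_{x'})|^p\le C_p\,s^p\qquad\text{for all }n,\ x',\ s.\label{max}
\end{equation}
This holds for any $\mu$. By the covering bound of Lemma 1, the processes $G_n$ are asymptotically equicontinuous on balls and $G$ has a continuous version. Hence $G_n\overset d\to G$ in the space $C(\T)$ with locally uniform convergence.

\vskip6pt
\noindent\textit{Proof of Theorem $1(b)$.} There are four steps.

\vskip6pt
\noindent\textbf{Step 1}. \textit{The minimiser $W$.}
By continuity, almost surely $G(2^jv)=2^jG(v)$ for all $v$ and all integers $j$. Thus $G(v)=O(|v|)$, and by Lemma 3(c) the minimum of $\Phi+G$ is attained.

For uniqueness we use a perturbation argument of the kind in Kim and Pollard \cite[Lemma 2.6]{KP}. Let $(e_k)$ be an orthonormal basis of the mean-zero functions in $L^2(\mu)$ and put $a_k(v)=\mu(\ell_ve_k)$. For fixed $k$ we may write $G=\zeta a_k+G'$, with $\zeta$ standard normal and independent of $G'$. Given $G'$, the function
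\[
z\mapsto\min_v\{\Phi(v)+G'(v)+za_k(v)\}
\]
is finite and concave, so it is almost surely differentiable at $\zeta$. The value of $a_k$ at any minimiser is a supergradient, and must then equal the derivative. Hence, almost surely, all minimisers share the same $a_k(v)$ for every $k$. They also satisfy $L(v)=0$. So they have the same $\ell_v\in L^2(\mu)$, and they coincide by (iii).

If $G(v_*)<0$, then $\Phi+G$ is negative at $2^{-j}v_*$ for large $j$, and $W\ne0$. By (iii) and $L(v_*)=0$, the variance of $G(v_*)$ is positive, so $\PP(W\ne0)\ge1/2$. If $W$ were a constant $w\ne0$, the centred variable $G(w)$ would be at most $-\Phi(w)<0$ almost surely, which is impossible.

\vskip6pt
\noindent\textbf{Step 2}. \textit{Moment bounds.}
Suppose that $2^jr_n<\rho(\hx,x_0)\le2^{j+1}r_n$, with $j\ge0$. Since $\hat\mu_nf_{\hx}\le0$, \eqref{potter} and \eqref{rn} give
\[
|\GG_nf_{\hx}|\ge\sqrt n\,\bar F(\hx)\ge c\,2^{ja'}r_n .
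\]
By \eqref{max}, this event has probability at most $C_p'2^{-jp(a'-1)}$, for every $p$. Thus all moments of $\rho(\hx,x_0)/r_n$ are bounded. By \eqref{log}, $W_n=\lambda_{r_n}(\hx)$ satisfies $|W_n|=\rho(\hx,x_0)/r_n+o_p(1)$, and is tight.

\vskip6pt
\noindent\textbf{Step 3}. \textit{Linearisation of the empirical process.}
We claim that, for every $R$,
\begin{equation}
\sup_{x\in B(x_0,Rr_n)}\big|r_n^{-1}\GG_nf_x-G_n(\lambda_{r_n}(x))\big|\overset p\to0 .\label{lin}
\end{equation}
Take the arcs of Lemma 1 for $A_t=B(x_0,Rt)$. If $x\in B(\gamma_i(r_n),\epsilon r_n)$, the difference in \eqref{lin} equals
\[
r_n^{-1}\GG_n(f_x-f_{\gamma_i(r_n)})+\GG_n(r_n^{-1}f_{\gamma_i(r_n)}-\ell_{\gamma_i})+\{G_n(\gamma_i)-G_n(\lambda_{r_n}(x))\}.
\]
By \eqref{max}, the supremum of the first term over $x$ and $i$ has $p$th moment $O(\epsilon^{p-d})$, and we take $p>d$. For each $i$, the variance of the second term tends to zero by bounded convergence. In the third term the two arguments are within $2\epsilon$ of each other for large $n$, so equicontinuity applies. Letting $n\to\infty$ and then $\epsilon\downarrow0$ proves the claim.

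\vskip6pt
\noindent\textbf{Step 4}. \textit{Identification of the limit.}
By \eqref{rn}, $\hx$ minimises
\begin{equation}
\hat\mu_nf_x/\varphi(r_n)=\bar F(x)/\varphi(r_n)+r_n^{-1}\GG_nf_x .\label{obj}
\end{equation}
Put $Y_n=\bar F(\hx)/\varphi(r_n)$. Then $0\le Y_n\le-r_n^{-1}\GG_nf_{\hx}=O_p(1)$, so $(W_n,Y_n,G_n)$ is tight. Let $(W_*,Y_*,G)$ be its weak limit along a subsequence.

Take an arc $\gamma$, numbers $0<\epsilon'<\epsilon$, and $c<m(\gamma,\epsilon)$. By \eqref{log} and \eqref{Phi},
\[
\PP\{D(W_n,\gamma)<\epsilon',\ Y_n<c\}\to0 .
\]
The condition defines an open set of pairs $(v,y)$, which is therefore null for $(W_*,Y_*)$. Such open sets cover $\{(v,y):y<\Phi(v)\}$, and countably many suffice. Hence $Y_*\ge\Phi(W_*)$ almost surely.

Next fix $v$ with $\Phi(v)<\infty$, and take $x_n$ from Lemma 3(b) with $t_n=r_n$. Comparing \eqref{obj} at $\hx$ and at $x_n$, and using \eqref{lin}, we get
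\[
Y_n+G_n(W_n)\le\Phi(v)+G_n(v)+o_p(1).
\]
Consequently $\Phi(W_*)+G(W_*)\le\Phi(v)+G(v)$ almost surely. Apply this to countably many $v$ such that the points $(v,\Phi(v))$ are dense in the finite part of the graph of $\Phi$. It follows that $W_*$ minimises $\Phi+G$, so $W_*=W$ by Step 1. Thus $W_n\overset d\to W$, and the moments converge by Step 2. \hfill$\square$

\section{Proof of Proposition 1 and Theorem 2}

\subsection{Proof of Proposition 1 and Corollary 1}

Realise a polyhedron as a subcomplex of a standard simplex in $\R^N$. Its metric is bi-Lipschitz equivalent to the Euclidean one, and so is continuous and doubling. By Bridson and Haefliger \cite[I.7.24 and I.7.28]{BH}, there is an integer $k$ such that every distance $\rho(x,y)$ is the infimum of the lengths of chains of at most $k$ segments, each lying in one simplex. Hence $\rho$ is semialgebraic, by the Tarski--Seidenberg theorem.

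A compact analytic manifold embeds analytically in some $\R^N$ and is doubling. Its distance $\rho(x,y)=\min\{|v|:\exp_x(v)=y\}$ is subanalytic, since the exponential map is analytic and $v$ can be confined to a compact set; this observation is due to Tamm \cite{Tam}.

If a compact group $H$ acts as stated, the orbit relation is compact and subanalytic. The orbit space can then be realised as a compact subanalytic set, with a continuous subanalytic quotient map \cite[Chapter 10, Section 2]{vdD}. The quotient metric is a minimum over an orbit, so it is subanalytic. It is doubling because the quotient map sends balls onto balls of the same radius.

Let $\T_0$ be the usual tangent cone at $x_0$. For a polyhedron it is the cone over the link, and a small ball about $x_0$ is isometric to a ball in it \cite[I.7.16]{BH}. For the orbit of a point $p$ it is the normal space modulo the isotropy group $H_p$, by the slice theorem. In every case $\T_0$ is a locally compact Euclidean cone, $\exp_{x_0}$ is a homeomorphism near the apex, and it changes the distance between $v$ and $w$ by $o(|v|+|w|)$. The rays $t\mapsto\exp_{x_0}(tv)$ are arcs, so $\T_0$ embeds isometrically in $\T$. Any arc $\gamma$ is at $D$-distance zero from the ray through a limit point of $t^{-1}\exp_{x_0}^{-1}(\gamma(t))$. Hence $\T=\T_0$, and \eqref{log} holds for $t^{-1}\exp_{x_0}^{-1}$.

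Write $\langle v,w\rangle=\{|v|^2+|w|^2-D(v,w)^2\}/2$, which is positively homogeneous in each variable. For an orbit space it is the maximum of $\langle v,hw\rangle$ over $h\in H_p$, computed with representatives. For small $w$, the first variation formula gives
\[
\ell_v(\exp_{x_0}(w))=-2\langle v,w\rangle .
\]
Suppose that $\ell_v=\ell_{v'}$ almost everywhere and that the support contains a neighbourhood of $x_0$. By continuity and homogeneity, $\langle v,w\rangle=\langle v',w\rangle$ for all $w$. Taking $w=v$ and $w=v'$ gives $D(v,v')=0$. On a manifold the displayed formula holds everywhere off the cut locus, and hyperplanes are null, so absolute continuity also suffices.

On a compact manifold, squared distance is uniformly semiconcave along geodesics. This property survives taking the minimum over an orbit, which gives \eqref{upper} in those two cases. For a polyhedron, fix $r>0$ such that $B(x_0,r)$ is a ball in $\T$. Put $P(y)=\{y\}$ if $y\in B(x_0,r)$, and $P(y)=S_r$ otherwise. For $x\in B(x_0,r/2)$,
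\begin{equation}
\rho(x,y)^2=\min_{p\in P(y)}c_{p,y}(x),\qquad c_{p,y}(x)=\{D(x,p)+\rho(p,y)\}^2.\label{exit}
\end{equation}
For a unit vector $v$ we have $D(tv,p)^2=t^2-2t\langle v,p\rangle+|p|^2$. Either $\rho(p,y)=0$ or $D(tv,p)\ge r/2$, so the second derivative of $t\mapsto c_{p,y}(tv)$ on $[0,r/2]$ is bounded uniformly. Thus $\rho(tv,y)^2-Ct^2$ is concave, and \eqref{upper} follows. This proves Proposition 1.

For Corollary 1 it remains to consider case (b) of Theorem 1. Since $L(v_*)=0$, \eqref{upper} gives $\varphi(t)\le Ct^2$. Hence $a\ge2$ and, by (O2), $\varphi(t)/t^2$ has a finite limit $c_0$. This limit is positive precisely when $\inf\bar F(x)/\rho(x,x_0)^2>0$. Finally $\sqrt n\,r_n=r_n^2/\varphi(r_n)\to1/c_0$. \hfill$\square$

\subsection{Proof of Theorem 2}

Here $\bar F$ need not be definable. The idea is that minimality of $x_0$ bounds the total mass of the second-order remainder, and this allows the densities to be replaced by polynomials.

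\vskip6pt
\noindent\textbf{Step 1}. \textit{First-order behaviour along $\sigma$.}
By \eqref{exit}, there is $C$ such that $u\mapsto f_{(u,0)}(y)-C|u|^2$ is concave on $|u|<r/2$ for every $y$. Therefore $\ell_{(u,0)}+\ell_{(-u,0)}\le0$. We now argue as in Le and Barden \cite{LB}. Since $L\ge0$, we have $L(u,0)=0$, and equality holds $\mu$-almost everywhere for each coordinate vector $u$. A concave function with all partial derivatives at a point is differentiable there. So $u\mapsto f_{(u,0)}(y)$ is differentiable at $0$ for almost every $y$. Denote its gradient by $-2\eta(y)$. Then $\eta$ is bounded and $\mu\eta=0$.

\vskip6pt
\noindent\textbf{Step 2}. \textit{Proof of (a) and (c).}
Fix $u$ and put $e_t=C|u|^2-q_{t,u}$. This function is subanalytic in $(t,y)$ and bounded for each $t$, and it is non-negative by concavity. Since $L(u,0)=0$ and $\bar F\ge0$,
\begin{equation}
\sum_j\int\psi_je_t\dd\nu_j=C|u|^2-t^{-2}\bar F(tu,0)\le C|u|^2 .\label{mass}
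\end{equation}
Each $\psi_j$ is bounded away from zero, so the measures $e_t\nu_j$ have bounded mass. For a polynomial $h$ on $\R^N$, the function $t\mapsto\int he_t\dd\nu_j$ is bounded and, by (O4), definable. It therefore converges as $t\downarrow0$. By the Stone--Weierstrass theorem, $e_t\nu_j$ converges weakly to a finite measure $E_{j,u}$. Thus
\[
Q(u)=\lim_{t\downarrow0}t^{-2}\bar F(tu,0)=C|u|^2-\sum_j\int\psi_j\dd E_{j,u}
\]
exists. The pointwise limit $q_u$ exists in $[-\infty,C|u|^2]$ by (O2). Fatou's lemma shows that $q_u$ is $\nu_j$-integrable and that $J_{j,u}=E_{j,u}-(C|u|^2-q_u)\nu_j$ is non-negative. This gives \eqref{Q}. The functions $u\mapsto t^{-2}\bar F(tu,0)-C|u|^2$ are concave, so their convergence is locally uniform. Part (a) follows.

For each $j$ and each polynomial $h$ with rational coefficients, the function $x\mapsto\int\rho(x,y)^2h(y)\dd\nu_j(y)$ on $\sigma$ is definable, and hence $C^2$ outside a closed null set. Let $\mathcal E$ be the union of these countably many sets. If $x_0\notin\mathcal E$, Taylor's formula shows that $u\mapsto\int h\dd E_{j,u}$ is a quadratic form. Approximating each $\psi_j$ uniformly by such $h$, we see that $Q$ is a pointwise limit of quadratic forms, and so is one itself. The minimiser in (b) is then $\Psi^{-1}Z$. This proves (c).

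\vskip6pt
\noindent\textbf{Step 3}. \textit{The sample mean lies in $\sigma$.}
If $\sigma$ is maximal this follows from consistency, so suppose that it is not. For a unit vector $\theta\in\mathcal K$, define the bounded upper semicontinuous function
\[
g_{\theta,\delta}(y)=\inf_{|u|<\delta,\ 0<s<\delta}s^{-1}\{f_{(u,s\theta)}(y)-f_{(u,0)}(y)\}.
\]
We claim that $\lim_{\delta\downarrow0}g_{\theta,\delta}\ge\ell_{(0,\theta)}$. Fix $y$, let $u_k\to0$ and $s_k\downarrow0$, and let $p_k$ attain the minimum in \eqref{exit} at $(u_k,s_k\theta)$. Along a subsequence $p_k\to p$, and $p$ attains the minimum at $x_0$. The derivative $\partial_sc_{p,y}(u,s\theta)$ is jointly continuous in $(u,s,p)$, so
\begin{align*}
\frac{f_{(u_k,s_k\theta)}(y)-f_{(u_k,0)}(y)}{s_k}
&\ge\frac{c_{p_k,y}(u_k,s_k\theta)-c_{p_k,y}(u_k,0)}{s_k}\\
&\to\partial_sc_{p,y}(0,s\theta)\big|_{s=0}.
\end{align*}
Now $c_{p,y}\ge\rho(\cdot,y)^2$, with equality at $x_0$. The last derivative is therefore at least $\ell_{(0,\theta)}(y)$, which proves the claim.

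By (iii) and compactness, $L(0,\theta)\ge c>0$ for all unit $\theta$. Take a finite $c/(4K)$-net $\{\theta_i\}$ of unit vectors, and choose $\delta$ with $\mu g_{\theta_i,\delta}>c/2$ for all $i$. By the strong law and \eqref{lip}, almost surely for large $n$,
\[
\hat\mu_n(f_{(u,w)}-f_{(u,0)})\ge c|w|/4\qquad(|u|,|w|<\delta).
\]
Since $\hx\to x_0$, it follows that eventually $\hx=(\hat u_n,0)$.

\vskip6pt
\noindent\textbf{Step 4}. \textit{The limit law.}
By (a) and (iv), $\bar F(u,0)\ge c|u|^2$ near zero. The argument of Step 2 in Section 3, using \eqref{max} and consistency, gives $\sqrt n\,\hat u_n=O_p(1)$. The loss is Lipschitz in $u$ and almost surely differentiable at $0$. By van der Vaart \cite[Lemma 19.31]{vdV} it may therefore be replaced by its linearisation inside $\GG_n$. Together with (a), this gives
\[
n\,\hat\mu_nf_{(u/\sqrt n,0)}=Q(u)-2\langle\GG_n\eta,u\rangle+o_p(1),
\]
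uniformly on compact sets of $u$. Here $\GG_n\eta\overset d\to Z$. The concave function $z\mapsto\min_u\{Q(u)-2\langle z,u\rangle\}$ is differentiable almost everywhere, and where it is differentiable the minimiser is unique. As $Z$ has a density, the limit process has an almost surely unique minimiser. The argmax theorem \cite[Corollary 5.58]{vdV} completes the proof of (b). \hfill$\square$

\section*{Appendix A: Proof of Lemma 2}

By (O2), $t\varphi'(t)/\varphi(t)$ has a limit $a$ in $[-\infty,\infty]$, and by l'H\^opital's rule $\log\varphi(t)/\log t\to a$. It suffices to show that $t^j\le\varphi(t)\le Ct^{1+\kappa}$ for small $t$, for some $j$ and some $\kappa>0$.

\vskip6pt
\noindent\textit{The upper bound.} Represent $\mu$ by $g:\Omega\to\M$, with $\Omega\subset\R^k$. For $x\ne x_0$ put $h_x(\omega)=f_x(g(\omega))/\rho(x,x_0)$, so that $|h_x|\le K$. Let $\|\cdot\|$ be the $L^1$ norm for the uniform law on $\Omega$. This norm need not depend subanalytically on parameters, so we use a substitute. Put
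\[
A(x,x',\theta)=\{\omega\in\Omega:|h_x(\omega)-h_{x'}(\omega)|>\theta\}.
\]
Let $\theta(t)$ be the infimum of those $\theta>0$ with the following property: for every $x'\in B(x_0,t)\setminus\{x_0\}$ there is $x\in S_t$ such that $A(x,x',\theta)$ contains no open ball of radius $\theta$. By (O1), $\theta(t)$ is subanalytic.

We show that $\theta(t)\to0$. Given $\epsilon\in(0,1)$, apply Lemma 1 to the spheres $S_t$. If $t$ is small and $x'\in S_{t'}$ with $0<t'\le t$, choose $i$ with $\rho(x',\gamma_i(t'))\le\epsilon t'$ and put $x=\gamma_i(t)$. The functions $h_{\gamma_i(t)}$ converge in $L^1$ as $t\downarrow0$, so $\|h_x-h_{x'}\|\le2K\epsilon$ for small $t$. On the other hand, if $A(x,x',\theta)$ contains a ball of radius $\theta$, this norm is at least $c\theta^{k+1}$. Hence $\theta(t)\to0$. A subanalytic function of one variable has a Puiseux expansion, so $\theta(t)<t^\kappa$ for some $\kappa>0$ and all small $t$.

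If $A=A(x,x',\theta)$ contains no open ball of radius $\theta$, it lies within distance $\theta$ of its boundary. These boundaries form a bounded subanalytic family of sets of dimension less than $k$. The $\theta$-neighbourhoods of the members of such a family have volume $O(\theta)$, uniformly; see Yomdin and Comte \cite[Chapter 5]{YC}. Taking $\theta=t^\kappa$, we find for every $x'\in B(x_0,t)\setminus\{x_0\}$ a point $x\in S_t$ with $\|h_x-h_{x'}\|\le Ct^\kappa$. Therefore
\[
\varphi(t)/t\le\bar F(x')/\rho(x',x_0)+Ct^\kappa .
\]
By \eqref{nonsticky}, the infimum over $x'$ of the first term on the right is zero.

\vskip6pt
\noindent\textit{The lower bound.} \L ojasiewicz's inequality does not apply directly to $\bar F$, because of the logarithms in (O4). We use the ordered field $\mathbb T$ of logarithmic-exponential series of van den Dries, Macintyre and Marker \cite{DMM2,DMM3}, and the following facts about it.

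The field $\mathbb T$ is an elementary extension of $\R_{\rm an,exp}$: definable sets and functions extend to it and satisfy the same first-order statements. Its elements are formal series with real coefficients in monomials from a divisible ordered group. Truncating an element below a given order gives another element. Restricted analytic functions act by their Taylor series. The logarithm of a monomial is a series all of whose monomials exceed $1$.

Fix an infinitesimal monomial $\tau$. Call $z\in\mathbb T$ \emph{flat} if $|z|<\tau^j$ for every integer $j$. Let $\mathfrak M$ be the group of monomials lying between $\tau^j$ and $\tau^{-j}$ for some $j\ge1$, and let $\mathbb K$ be the set of elements of $\mathbb T$ whose monomials all belong to $\mathfrak M$. The only flat element of $\mathbb K$ is $0$.

The set $\mathbb K$ is a field, closed under roots of positive elements and under restricted analytic functions. Every subanalytic function is given piecewise by compositions of these operations \cite[Corollary 2.15]{DMM1}, so $\mathbb K$ is closed under subanalytic functions. It is also closed under logarithms. Indeed, write a positive element as $c\,\mathfrak m(1+z)$, with $c>0$ real, $\mathfrak m\in\mathfrak M$ and $z\in\mathbb K$ infinitesimal. Then $\log(1+z)\in\mathbb K$. Moreover $|\log\mathfrak m|\le j\log(1/\tau)<1/\tau$, so the monomials of $\log\mathfrak m$ lie between $1$ and $1/\tau$. By (O4), $\bar F$ therefore takes values in $\mathbb K$ at points of $\M$ with coordinates in $\mathbb K$.

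Suppose that the lower bound fails. By (O2), for every $j$ we have $\varphi(t)<t^j$ for all small real $t$. Hence $\varphi(\tau)$ is flat, and there is a point $x$ of $\M$ over $\mathbb T$ with $\rho(x,x_0)=\tau$ and $\bar F(x)$ flat. The coordinates of $x$ are bounded. Deleting their flat monomials gives $x'\in\mathbb K^N$ with $|x-x'|$ flat. The Euclidean distance from $x'$ to $\M$ is flat and belongs to $\mathbb K$, so it is zero. As $\M$ is closed, $x'$ is a point of $\M$.

The usual \L ojasiewicz inequality, applied to $\rho$ on the compact set $\M\times\M$, gives $\rho(x,x')\le C|x-x'|^{\kappa'}$ for some $\kappa'>0$. So $\rho(x,x')$ is flat. It follows that $x'\ne x_0$ and, by \eqref{lip}, that $\bar F(x')$ is flat. Since $\bar F(x')\in\mathbb K$, we get $\bar F(x')=0$. This contradicts the first-order statement that $\bar F$ vanishes only at $x_0$. \hfill$\square$

\section*{Appendix B: Proof of Corollary 2}

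In case (a) of Theorem 1 the centre of the ball is eventually $x_0$, so consider case (b). Equation \eqref{rn} defines $r_n$ for all large real $n$. The function $h(z)=\log r_{\exp z}$ is definable, and $h'(z)\to-\alpha$ as $z\to\infty$. Thus $h''$ is eventually monotone, of one sign and integrable, which forces $h''(z)=o(1/z)$. The second difference of $h$ near $\log n$ with step $\log b$ is therefore $o\{(\log b)^2/\log n\}=o(1)$. Rounding the block sizes has no effect, by regular variation. Hence
\begin{equation}
r_{n_1}^2/r_{n_2}\sim r_n .\label{extrap}
\end{equation}

Since $\alpha>0$ and $b\to\infty$, we have $\rho(\hx,x_0)=o_p(r_{n_j})$. So distances from block means to $\hx$ may be replaced by distances to $x_0$, which for each $j$ are independent and identically distributed. The convergence of moments in Theorem 1 and Chebyshev's inequality give $s_j/r_{n_j}\overset p\to\E|W|>0$. Similarly, the distance from $\hat q/r_{n_1}$ to the interval $[q_-,q_+]$ of $(1-\beta)$-quantiles of $|W|$ tends to zero in probability. By \eqref{extrap} the same is true of $R_n/r_n$.

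We have $q_->0$, because $\PP(W=0)\le1/2<1-\beta$. The lower limit of the coverage probability with radius $(1+\epsilon)R_n$ is thus at least $\PP(|W|\le q_-)\ge1-\beta$. If $|W|$ has no positive atom, its distribution function is continuous at $q_-$ and $q_+$ and equals $1-\beta$ at both. This gives the exact limit for radius $R_n$.

Finally, on a manifold $G(v)=-2\langle Z,v\rangle$, since the cut locus of $x_0$ is null \cite{LB}. Replacing $Z$ by $sZ$ multiplies $|W|$ by $s^{2\alpha}$. Each positive level set of $|W|$ therefore meets each ray of values of $Z$ at most once, and so has probability zero. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{BaLe} Barden, D. and Le, H. (2018). The logarithm map, its limits and Fr\'echet means in orthant spaces. \emph{Proc. London Math. Soc.} \textbf{117}, 751--789.

\bibitem{BeLy} Bernig, A. and Lytchak, A. (2007). Tangent spaces and Gromov--Hausdorff limits of subanalytic spaces. \emph{J. Reine Angew. Math.} \textbf{608}, 1--15.

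\bibitem{BPR} Bertail, P., Politis, D.N. and Romano, J.P. (1999). On subsampling estimators with unknown rate of convergence. \emph{J. Amer. Statist. Assoc.} \textbf{94}, 569--579.

\bibitem{BL} Bhattacharya, R. and Lin, L. (2017). Omnibus CLTs for Fr\'echet means and nonparametric inference on non-Euclidean spaces. \emph{Proc. Amer. Math. Soc.} \textbf{145}, 413--428.

\bibitem{BP} Bhattacharya, R. and Patrangenaru, V. (2005). Large sample theory of intrinsic and extrinsic sample means on manifolds II. \emph{Ann. Statist.} \textbf{33}, 1225--1259.

\bibitem{BH} Bridson, M.R. and Haefliger, A. (1999). \emph{Metric Spaces of Non-Positive Curvature}. Springer.

\bibitem{CM} Cluckers, R. and Miller, D.J. (2011). Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.} \textbf{156}, 311--348.

\bibitem{CLR} Comte, G., Lion, J.-M. and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} \textbf{44}, 884--888.

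\bibitem{vdD} van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.

\bibitem{DMM1} van den Dries, L., Macintyre, A. and Marker, D. (1994). The elementary theory of restricted analytic fields with exponentiation. \emph{Ann. of Math.} \textbf{140}, 183--205.

\bibitem{DMM2} van den Dries, L., Macintyre, A. and Marker, D. (1997). Logarithmic-exponential power series. \emph{J. London Math. Soc.} \textbf{56}, 417--434.

\bibitem{DMM3} van den Dries, L., Macintyre, A. and Marker, D. (2001). Logarithmic-exponential series. \emph{Ann. Pure Appl. Logic} \textbf{111}, 61--113.

\bibitem{Drt} Drton, M. (2009). Likelihood ratio tests and singularities. \emph{Ann. Statist.} \textbf{37}, 979--1012.

\bibitem{EH} Eltzner, B. and Huckemann, S.F. (2019). A smeary central limit theorem for manifolds with application to high-dimensional spheres. \emph{Ann. Statist.} \textbf{47}, 3360--3381.

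\bibitem{Gey} Geyer, C.J. (1994). On the asymptotics of constrained $M$-estimation. \emph{Ann. Statist.} \textbf{22}, 1993--2010.

\bibitem{HH} Hotz, T. and Huckemann, S. (2015). Intrinsic means on the circle: uniqueness, locus and asymptotics. \emph{Ann. Inst. Statist. Math.} \textbf{67}, 177--193.

\bibitem{Book} Hotz, T., Huckemann, S., Le, H., Marron, J.S., Mattingly, J.C., Miller, E., Nolen, J., Owen, M., Patrangenaru, V. and Skwerer, S. (2013). Sticky central limit theorems on open books. \emph{Ann. Appl. Probab.} \textbf{23}, 2238--2258.

\bibitem{HLW} Hotz, T., Le, H. and Wood, A.T.A. (2024). Central limit theorem for intrinsic Fr\'echet means in smooth compact Riemannian manifolds. \emph{Probab. Theory Related Fields} \textbf{189}, 1219--1246.

\bibitem{Kale} Huckemann, S., Mattingly, J.C., Miller, E. and Nolen, J. (2015). Sticky central limit theorems at isolated hyperbolic planar singularities. \emph{Electron. J. Probab.} \textbf{20}.

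\bibitem{KP} Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} \textbf{18}, 191--219.

\bibitem{LB} Le, H. and Barden, D. (2014). On the measure of the cut locus of a Fr\'echet mean. \emph{Bull. London Math. Soc.} \textbf{46}, 698--708.

\bibitem{MMT} Mattingly, J.C., Miller, E. and Tran, D. (2023). Central limit theorems for Fr\'echet means on stratified spaces. arXiv:2311.09455.

\bibitem{Nak} Nakabayashi, Y. (2026). Gaussian fluctuations of the gradient of the Fr\'echet function and nonstandard asymptotics of sample Fr\'echet means. arXiv:2610.28301.

\bibitem{NWG} Nguyen, H.D., Westerhout, J. and Guo, X. (2026). On rates of convergence for sample average approximations without smoothness. arXiv:2604.25153.

\bibitem{Pol} Pollard, D. (1982). A central limit theorem for $k$-means clustering. \emph{Ann. Probab.} \textbf{10}, 919--926.

\bibitem{QYY} Qiu, R., Yao, Y. and Yu, Z. (2026). Moving cut loci and Gaussian fluctuations of intrinsic Huber means on compact Riemannian manifolds. arXiv:2611.15177.

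\bibitem{Rad} Radchenko, P. (2008). Mixed-rates asymptotics. \emph{Ann. Statist.} \textbf{36}, 287--309.

\bibitem{Tam} Tamm, M. (1981). Subanalytic sets in the calculus of variation. \emph{Acta Math.} \textbf{146}, 167--199.

\bibitem{vdV} van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem{VW} van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\bibitem{Wat} Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.

\bibitem{YC} Yomdin, Y. and Comte, G. (2004). \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Math. \textbf{1834}. Springer.

\bibitem{Zie} Ziezold, H. (1977). On expected figures and a strong law of large numbers for random elements in quasi-metric spaces. In \emph{Trans. Seventh Prague Conference on Information Theory, Statistical Decision Functions, Random Processes}, Vol.~A, 591--602.

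\end{thebibliography}

\end{document}
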